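# Exact reconstruction of superdiffusions and Fleming–Viot processes from one linear statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what can be recovered about a Dawson–Watanabe or Fleming–Viot process with elliptic spatial motion from finitely many linear statistics observed over a time interval. The smooth test functions whose integrals can be recovered are shown to be closed under products and under the generator of the motion. Hence one generic statistic determines the process in every dimension. So does the total mass of a superdiffusion on a compact manifold with a generic branching rate. For analytic models on compact manifolds we give a necessary and sufficient condition for reconstruction. In the branching case we also decide when the observations of two such models have equivalent laws.

## 1 Introduction

Dawson–Watanabe and Fleming–Viot processes are the standard diffusion models for large populations structured by position or by genetic type, see Dawson [6], Ethier and Kurtz [8] and Perkins [17]. Their state $X_t$ is a measure, but often only a few averages $X_t(f)=\int f\,dX_t$ are recorded, such as the population size or the mean of a quantitative trait. The *observability problem* asks when these averages determine $X_t$. The *identification problem* asks when they determine the type space and the generator $L$ of the motion.

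Earlier work on these processes concerns other observation schemes. Barlow and Perkins [4] recover the genealogy of super-Brownian motion from the whole measure-valued path in dimensions above four. Papaspiliopoulos et al. [16] and Ascolani et al. [3] compute filters and smoothers from samples taken at discrete times. Jenkins [13] studies singularity of path laws under complete observation. For stochastic heat equations, Altmeyer and Reiß [2] and Janák and Reiß [12] estimate the diffusivity from local averages as the averaging window shrinks. Lü and Wang [15] list, among the open questions on inverse problems for stochastic PDEs, where sensors should be placed and what can be gained from the noise. We know of no earlier solution of either of our two problems for measure-valued diffusions.

Let us recall what the classical arguments give. Without noise, $X_t$ solves the heat equation, and an eigenfunction orthogonal to all the test functions is invisible. The number of statistics must therefore be at least the largest multiplicity of an eigenvalue, see Sakawa [18]. On the two-dimensional sphere no finite number suffices.

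With branching noise we have
$$dX_t(f)=X_t(Lf)\,dt+dM_t(f),\qquad d\langle M(f)\rangle_t=X_t(f^2)\,dt .$$
It is known in filtering theory that a state-dependent quadratic variation is an exact observation, see Crisan et al. [5]. Here it yields $X_t(f^2)$, then $X_t(f^3)$, and eventually the image of $X_t$ under $f$. It does not give the distribution of mass inside the level sets of $f$.

In the present paper we show that the drift $X_t(Lf)$ is also a function of the observed path, however short the time interval. The operation can be iterated, and this leads to the observability criterion of Theorem 3.1 and to the classification of Theorem 3.3. In particular, the size of a population with spatially varying branching rate can determine both its spatial distribution and the manifold on which it lives, see Theorem 3.4.

The proof uses the rapidly decaying modes $X_t(g(f)e^{ikf})$. Their time-averaged squares are asymptotically linear in $X$. For two-type Galton–Watson processes, this averaging of the squared stable coordinate against the population size is carried out by Körmendi and Pap [14, Lemma B.2]. The use of high Fourier modes to identify the coefficients of a stochastic PDE goes back to Huebner and Rozovskii [11]. Our modes are not eigenfunctions, and we use them to recover a hidden part of the state. The form of the criterion is modelled on deterministic nonlinear systems theory, see Hermann and Krener [10]. The genericity argument follows Aeyels [1] and Takens [19].

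Section 2 collects preliminaries, and the main results are stated in Section 3. In Section 4 we decompose the modes and reduce Theorem 3.1 to three statements, which are proved in Sections 5, 6 and 7. Section 8 gives the remaining proofs. Appendix A contains the moment estimates, Appendix B a lemma on analytic diffusions, and Appendix C two known absolute continuity theorems.

## 2 Preliminaries on measure-valued diffusions

The motion has generator $L=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ in local coordinates on a space $E$ of dimension $d\ge1$. We allow two settings.

- **(E1)** $E$ is a compact connected smooth manifold without boundary, the coefficients are smooth, and $(a_{ij})$ is positive definite.
- **(E2)** $E=\mathbb R^d$, the coefficients and all their derivatives are bounded, and $(a_{ij})$ is uniformly positive definite.

Let $\mathcal C$ be the Fréchet space of real smooth functions on $E$. In case (E2) they are required to vanish at infinity together with all their derivatives. Put
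$$\Gamma(u,v):=\tfrac12\bigl(L(uv)-uLv-vLu\bigr)=\sum a_{ij}\,\partial_iu\,\partial_jv .$$
The Feller semigroup $(P_t)$ generated by $L$ has strictly positive transition densities. A subset of $E$ is called *null* if it is Lebesgue null in every chart.

Fix $\kappa\in\{0,1\}$. Let $X$ be a continuous process with values in the finite measures on $E$, with natural filtration $(\mathcal F_t)$. We suppose that, for all $\varphi,\psi$ which are constant or belong to the domain of the generator,
$$M_t(\varphi):=X_t(\varphi)-X_0(\varphi)-\int_0^tX_s(L\varphi)\,ds \tag{2.1}$$
is a continuous local martingale, and
$$\langle M(\varphi),M(\psi)\rangle_t=\int_0^t\bigl[X_s(\varphi\psi)-\kappa X_s(\varphi)X_s(\psi)\bigr]ds. \tag{2.2}$$
For $\kappa=0$ this is the Dawson–Watanabe process. For $\kappa=1$ we require $X_0(1)=1$, and $X$ is the Fleming–Viot process. All formulas are extended bilinearly to complex test functions.

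We use the following standard facts, see [6], [8] and [17, Section II.5]. The martingale problem (2.1)–(2.2) is well posed, and this remains true for any conservative Feller generator on a compact metric space. Suppose that $X_0=\mu$ is deterministic. Then $\sup_{s\le t}X_s(1)$ has all moments, and $\mathbb E X_t=\mu P_t$. For $\varphi,\psi\in\mathcal C$, the processes $s\mapsto X_s(P_{t-s}\varphi)$ and $s\mapsto X_s(P_{t-s}\psi)$ are continuous martingales on $[0,t]$ with covariation
$$\int_0^s\bigl[X_r(P_{t-r}\varphi\,P_{t-r}\psi)-\kappa X_r(P_{t-r}\varphi)X_r(P_{t-r}\psi)\bigr]dr. \tag{2.3}$$
The formula for the mean shows that, for any initial distribution,
$$X_t(N)=0\quad\text{a.s.}\qquad\text{for each } t>0 \text{ and each null Borel set } N. \tag{2.4}$$

A *model* is a triple $(E,L,f)$ with $f=(f_1,\dots,f_m)\in\mathcal C^m$. It is *analytic* if (E1) holds and $E$, the coefficients of $L$ and $f$ are real analytic. For $I=[t_0,t_1]$ with $0<t_0<t_1$, the observation is
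$$Y:=\bigl(X_t(f_1),\dots,X_t(f_m)\bigr)_{t\in I}.$$
Let $\mathcal G$ be $\sigma(Y)$ augmented by the events of probability zero. The model is *observable* if $X_t$ is $\mathcal G$-measurable for every initial distribution, every $I$ and every $t\in I$.

The *observation algebra* $\mathcal A(L,f)$ is the smallest linear subspace of $\mathcal C$ which contains $f_1,\dots,f_m$ and is closed under products and under $L$. It is then closed under $\Gamma$ as well. Enumerate, once and for all, the formal expressions obtained from the symbols $f_1,\dots,f_m$ by finitely many multiplications and applications of $L$. Their values $w_1,w_2,\dots$ span $\mathcal A(L,f)$. Define
$$\pi:E\to\mathbb R^{\mathbb N},\qquad \pi(x):=(w_n(x))_{n\in\mathbb N}.$$
Thus $\pi$ is injective if and only if $\mathcal A(L,f)$ separates points. The image of a measure $\nu$ under $\pi$ is denoted by $\pi_*\nu$.

Objects belonging to a second model carry a prime. Two models always have the same $m$ and $\kappa$, but their dimensions may differ.

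## 3 Main results

**3.1 Theorem.** *Let $(E,L,f)$ be a model with an arbitrary initial distribution, and let $t\in I$.*

*(i) The variable $X_t(u)$ is $\mathcal G$-measurable for every $u\in\mathcal A(L,f)$. So is the restriction of $\pi_*X_t$ to $\mathbb R^{\mathbb N}\setminus\{0\}$.*

*(ii) If $\pi$ is injective on an open set $O\subset E$ and vanishes outside $O$, then the restriction of $X_t$ to $O$ is $\mathcal G$-measurable. In particular, the model is observable if $\mathcal A(L,f)$ separates points.*

*(iii) An analytic model is observable if and only if $\mathcal A(L,f)$ separates points.*

One statistic is typically enough. For a nonempty open set $O\subset E$, let $\mathcal C(O)$ be the closure of $C_c^\infty(O)$ in $\mathcal C$. Note that $\mathcal C(E)=\mathcal C$.

**3.2 Theorem.** *For every $L$ and $O$ there is a dense $G_\delta$ subset of $\mathcal C(O)$ whose elements $f$ satisfy the hypothesis of Theorem 3.1(ii) with $m=1$. For such $f$, the real-valued path $(X_t(f))_{t\in I}$ determines the restriction of $X_t$ to $O$ for every $t\in I$.*

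Next we allow the model itself to be unknown. A Dawson–Watanabe process dies out before time $t_0$ with positive probability, so the zero path has to be set aside.

**3.3 Theorem.** *Consider two analytic models with nonzero deterministic initial measures. Exactly one of the following holds.*

*(a) The sets $\pi(E)$ and $\pi'(E')$ are disjoint. Then the laws of $Y$ and $Y'$, restricted to the nonzero paths, are mutually singular.*

*(b) The sets $\pi(E)$ and $\pi'(E')$ are equal. Then, if $\kappa=0$, the laws of $Y$ and $Y'$ are equivalent.*

*If both models are observable, then (b) holds if and only if there is a diffeomorphism $\iota:E\to E'$ such that*
$$f=f'\circ\iota,\qquad L(\varphi\circ\iota)=(L'\varphi)\circ\iota\quad\text{for all }\varphi\in C^\infty(E'). \tag{3.1}$$

Finally, suppose that only the population size is observed. Assume (E1), and let $\beta,\gamma\in\mathcal C$ with $\gamma>0$. The *$(L,\beta,\gamma)$-superdiffusion* is defined by (2.1) with $L\varphi+\beta\varphi$ in place of $L\varphi$, and by (2.2) with the integrand $X_s(\gamma\varphi\psi)$. Thus $\beta$ is the growth rate and $\gamma$ is the branching rate.

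**3.4 Theorem.** *Let $X$ be an $(L,\beta,\gamma)$-superdiffusion, and let $Y=(X_t(1))_{t\in I}$.*

*(i) If $\mathcal A(L,\gamma)$ separates points, then $X$ is observable from $Y$. For each $L$, this holds for all $\gamma$ in a dense $G_\delta$ subset of the positive smooth functions.*

*(ii) If $(E,L,\gamma)$ is analytic, then the condition in (i) is also necessary.*

*(iii) Let $(E,L,\gamma)$ and $(E',L',\gamma')$ be analytic and satisfy the condition in (i), and let the initial measures be nonzero and deterministic. If some diffeomorphism carries $(L,\gamma)$ to $(L',\gamma')$ in the sense of (3.1), then the laws of $Y$ and $Y'$ are equivalent. Otherwise their restrictions to the nonzero paths are mutually singular.*

**3.5 Remark.** For Laplace–Beltrami operators, (3.1) makes $\iota$ an isometry. Under the assumptions of Theorem 3.4(iii), one path of the size of a surviving population therefore distinguishes without error between two habitats which are not isometric. The growth rate $\beta$ cannot be identified in this way. ∎

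**3.6 Remark.** Let $E$ be the unit sphere in $\mathbb R^{d+1}$ and let $L=\Delta$. Take $f=\ell_v+Q$, where $\ell_v(x)=\langle v,x\rangle$, $Q(x)=\langle Ax,x\rangle$, the matrix $A$ is symmetric with trace zero, and $v$ is a cyclic vector of $A$.

Since $\Delta\ell_v=-d\,\ell_v$ and $\Delta Q=-2(d+1)Q$, both $\ell_v$ and $Q$ lie in $\mathcal A(L,f)$. The identity $\Gamma(Q,\ell_v)=2\ell_{Av}-2Q\ell_v$ then shows that $\mathcal A(L,f)$ contains all linear functions. Hence the model is observable. By contrast, the noiseless output $t\mapsto\mu(P_tf)$ depends only on the two numbers $\mu(\ell_v)$ and $\mu(Q)$. The same computation shows that $\gamma=c+f$, with a large constant $c$, satisfies the condition of Theorem 3.4(i). ∎

**3.7 Remark.** Closure under $L$ is stronger than closure under $\Gamma$. On the two-dimensional torus take $L=\Delta+b(x_2)\partial_1$ and $f=\cos x_1$. Products and $\Gamma$ generate only functions of $x_1$, whereas $Lf=-\cos x_1-b(x_2)\sin x_1$. ∎

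**3.8 Remark.** The results concern exact observation in continuous time, and no stability under measurement error is claimed. Necessity of the separation condition is proved only for analytic models. ∎

## 4 Decomposition of the oscillating modes

Fix $u\in\mathcal C$ and put $q:=\Gamma(u,u)$. Let $\mathcal D_u$ be the set of real smooth functions with compact support contained in $\{q>0\}$. Quotients $\varphi/q$ with $\varphi\in\mathcal D_u$ are extended by zero. For $\varphi\in\mathcal D_u$ and $k\in\mathbb Z$, introduce the modes
$$V_t^k(\varphi):=X_t(\varphi e^{iku}).$$
The chain rule gives
$$L(\varphi e^{iku})=e^{iku}\Bigl(-k^2q\varphi+ik\bigl(\varphi Lu+2\Gamma(u,\varphi)\bigr)+L\varphi\Bigr). \tag{4.1}$$
Thus a mode is damped at a rate of order $k^2$, while by (2.2) its noise is of order one. We remove two of the drift terms by putting
$$R_t^k:=V_t^k(\varphi)+\int_{t_0}^t\bigl[k^2V_s^k(q\varphi)-2ikV_s^k(\Gamma(u,\varphi))\bigr]ds,\qquad t\in I. \tag{4.2}$$
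By (2.1) and (4.1),
$$dR_t^k=\bigl[ikV_t^k(\varphi Lu)+V_t^k(L\varphi)\bigr]dt+dM_t(\varphi e^{iku}). \tag{4.3}$$

We shall deduce Theorem 3.1 from the next three statements.

**4.1 Theorem.** *For every initial distribution, every $\varphi\in\mathcal D_u$ and every interval $J\subset I$,*
$$k^2\int_J|V_t^k(\varphi)|^2\,dt\ \xrightarrow{\ \mathbb P\ }\ \int_JX_t\Bigl(\frac{\varphi^2}{2q}\Bigr)dt\qquad\text{as }k\to\infty, \tag{4.4}$$
$$\frac1n\sum_{k=n+1}^{2n}k\int_JV_t^{-k}(\varphi)\,dR_t^k\ \xrightarrow{\ \mathbb P\ }\ i\int_JX_t\Bigl(\frac{\varphi^2Lu}{2q}\Bigr)dt\qquad\text{as }n\to\infty. \tag{4.5}$$

**4.2 Theorem.** *Let the processes $X$ and $X'$ of two models be defined on one probability space, with an arbitrary joint law. Then, almost surely on the event $\{Y=Y'\}$, the measures $\pi_*X_t$ and $\pi'_*X'_t$ coincide on $\mathbb R^{\mathbb N}\setminus\{0\}$ for all $t\in I$.*

**4.3 Theorem.** *Consider two analytic models with deterministic initial measures satisfying $\pi_*\mu=\pi'_*\mu'$. Then $(\pi_*X_t)_{t\ge0}$ and $(\pi'_*X'_t)_{t\ge0}$ have the same law. In particular, $Y$ and $Y'$ have the same law.*

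**Proof of Theorem 3.1.** Let $X'$ be a copy of $X$ which has the same observation $Y$ and is conditionally independent of $X$ given $Y$. If a real Borel functional $F$ satisfies $F(X)=F(X')$ a.s., then the conditional variance of $\arctan F(X)$ given $Y$ vanishes, so $F(X)$ is $\mathcal G$-measurable. Hence (i) follows from Theorem 4.2, because $X_t(w_n)$ is the integral of the $n$th coordinate with respect to $\pi_*X_t$.

For (ii), let $B\subset O\setminus\pi^{-1}(0)$ be a Borel set. By the Lusin–Souslin theorem, $\pi(B)$ is Borel. It does not contain $0$, and $\pi^{-1}(\pi(B))=B$. Thus $X_t(B)=\pi_*X_t(\pi(B))$ is $\mathcal G$-measurable. The remaining set $O\cap\pi^{-1}(0)$ has at most one point, and it carries no mass by (2.4).

It remains to prove necessity in (iii). Suppose that $\pi(x)=\pi(y)$ with $x\ne y$. Let $X_0=\delta_\xi$, where $\xi$ is uniform on $\{x,y\}$. By Theorem 4.3, $Y$ is independent of $\xi$. Choose $\varphi\in\mathcal C$ with $\varphi(x)\ne\varphi(y)$, and $t_0$ so small that $P_{t_0}\varphi(x)\ne P_{t_0}\varphi(y)$. Then $\mathbb E(X_{t_0}(\varphi)\mid\xi)=P_{t_0}\varphi(\xi)$ is not constant. Therefore $X_{t_0}(\varphi)$ is not $\mathcal G$-measurable. ∎

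## 5 Proof of Theorem 4.1

By conditioning on $X_0$, we may assume that $X_0=\mu$ is deterministic. We then prove convergence in $L^2$. Both statements rest on the following lemma.

**5.1 Lemma.** *For $\varphi,\psi\in\mathcal D_u$,*
$$k^2\int_JV_t^k(\varphi)V_t^{-k}(\psi)\,dt\longrightarrow\int_JX_t\Bigl(\frac{\varphi\psi}{2q}\Bigr)dt\qquad\text{in }L^2\text{ as }k\to\infty.$$

**Proof.** Write $\Phi=\varphi e^{iku}$, $\Psi=\psi e^{-iku}$ and $h=\varphi\psi/(2q)$, and put
$$A_t^k:=k^2X_t(\Phi)X_t(\Psi)-X_t(h).$$
By Lemma A.2, $\|A_t^k\|_2\le C$ for all $t\in I$ and $k\ge1$. Fix $\varepsilon\in(0,t_0)$. By (2.3) and the Markov property,
$$\mathbb E(A_t^k\mid\mathcal F_{t-\varepsilon})=T_1+X_{t-\varepsilon}(h_k-P_\varepsilon h)-\kappa T_2,$$
where
$$\begin{aligned}
T_1&:=k^2X_{t-\varepsilon}(P_\varepsilon\Phi)\,X_{t-\varepsilon}(P_\varepsilon\Psi),\\
h_k&:=k^2\int_0^\varepsilon P_{\varepsilon-s}\bigl[P_s\Phi\,P_s\Psi\bigr]ds,\\
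T_2&:=k^2\int_0^\varepsilon\mathbb E\bigl(X_{t-s}(P_s\Phi)X_{t-s}(P_s\Psi)\mid\mathcal F_{t-\varepsilon}\bigr)ds.
\end{aligned}$$

By (A.2), $\|T_1\|_2\le C_\varepsilon k^{-2}$. By Lemma A.2 with $p=4$, $\|T_2\|_2\le C\varepsilon$, where $C$ does not depend on $\varepsilon$. Next, Lemma A.1 yields
$$\bigl\|P_s\Phi\,P_s\Psi-\varphi\psi e^{-2k^2sq}\bigr\|_\infty\le C\bigl(k^{-1}e^{-ck^2s}+k^{-2}\bigr)\bigl(e^{-ck^2s}+k^{-2}\bigr).$$
Substituting $\tau=k^2s$, we obtain, uniformly on $E$,
$$h_k=\int_0^{k^2\varepsilon}P_{\varepsilon-\tau/k^2}\bigl[\varphi\psi e^{-2\tau q}\bigr]d\tau+O(k^{-1}).$$
The function $q$ is bounded away from zero on the support of $\varphi\psi$. Strong continuity of the semigroup and dominated convergence therefore give $\|h_k-P_\varepsilon h\|_\infty\to0$. Consequently,
$$\limsup_{k\to\infty}\ \sup_{t\in I}\bigl\|\mathbb E(A_t^k\mid\mathcal F_{t-\varepsilon})\bigr\|_2\le C\varepsilon. \tag{5.1}$$

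Expand $\mathbb E|\int_JA_t^k\,dt|^2$ as a double integral. The pairs $(s,t)$ with $|t-s|\le\varepsilon$ contribute at most $C\varepsilon$. For $s<t-\varepsilon$ we have
$$\bigl|\mathbb E\bigl(\overline{A_s^k}A_t^k\bigr)\bigr|\le C\bigl\|\mathbb E(A_t^k\mid\mathcal F_{t-\varepsilon})\bigr\|_2 ,$$
and the case $t<s-\varepsilon$ is symmetric. By (5.1), $\limsup_k\mathbb E|\int_JA_t^k\,dt|^2\le C\varepsilon$. Letting $\varepsilon\to0$ proves the lemma. ∎

The case $\psi=\varphi$ is (4.4). We turn to (4.5). By (4.3),
$$k\int_JV_t^{-k}(\varphi)\,dR_t^k=ik^2\int_JV_t^k(\varphi Lu)V_t^{-k}(\varphi)\,dt+k\int_JV_t^k(L\varphi)V_t^{-k}(\varphi)\,dt+N_k,$$
where
$$N_k:=k\int_JV_t^{-k}(\varphi)\,dM_t(\varphi e^{iku}).$$
The functions $\varphi Lu$ and $L\varphi$ belong to $\mathcal D_u$. By Lemma 5.1, the first term converges in $L^2$ to the right-hand side of (4.5). By Lemma A.2, the second term has $L^2$-norm $O(k^{-1})$.

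The terms $N_k$ need not be small, but they are almost orthogonal. Indeed, by (2.2),
$$\mathbb E\bigl(N_k\overline{N_l}\bigr)=kl\int_J\mathbb E\Bigl(V_t^{-k}(\varphi)V_t^{l}(\varphi)\bigl[V_t^{k-l}(\varphi^2)-\kappa V_t^k(\varphi)V_t^{-l}(\varphi)\bigr]\Bigr)dt .$$
Hölder's inequality and Lemma A.2 give
$$\bigl|\mathbb E\bigl(N_k\overline{N_l}\bigr)\bigr|\le\frac{C}{1+|k-l|}+\frac{C}{kl},\qquad k,l\ge1.$$
Hence
$$\mathbb E\Bigl|\frac1n\sum_{k=n+1}^{2n}N_k\Bigr|^2=O\Bigl(\frac{\log n}{n}\Bigr),$$
and (4.5) follows. ∎

## 6 Proof of Theorem 4.2

Let $\Omega_0:=\{Y=Y'\}$. Call a pair $(v,v')$ of bounded Borel functions on $E$ and $E'$ *matched* if, for each $t\in I$,
$$X_t(v)=X'_t(v')\qquad\text{a.s. on }\Omega_0 .$$
Matched pairs form a linear space which is closed under bounded pointwise limits. By (2.4), a matched pair remains matched when it is changed on null sets. Call a pair *smooth* if it lies in $\mathcal C\times\mathcal C'$. For a smooth matched pair, path continuity gives the equality for all $t\in I$ simultaneously.

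The pairs $(f_j,f_j')$ are matched. We show that the smooth matched pairs are closed under products and under $(L,L')$. Every limit taken below is a limit in probability of functionals of $X$ alone or of $X'$ alone, so it is valid under any joint law.

We also use the following observation. Suppose that $(v,v')$ is smooth and that $\int_JX_t(v)\,dt=\int_JX'_t(v')\,dt$ a.s. on $\Omega_0$ for every interval $J\subset I$. Taking rational endpoints and differentiating shows that $(v,v')$ is matched.

*Step 1: products.* Let $(u,u')$ and $(v,v')$ be smooth and matched. The quadratic covariation of $X(u)$ and $X(v)$ over $J$ is a limit in probability of sums of products of increments. On $\Omega_0$ it therefore agrees with that of $X'(u')$ and $X'(v')$. The terms containing $\kappa$ in (2.2) also agree there. Thus $(uv,u'v')$ is matched.

*Step 2: Borel functions.* Let $(v_j,v_j')$, $1\le j\le r$, be smooth and matched, and put $v=(v_1,\dots,v_r)$. By Step 1, $(p(v),p(v'))$ is matched for every polynomial $p$ with $p(0)=0$. The ranges of $v$ and $v'$ are bounded. By the Weierstrass theorem, $v_*X_t$ and $v'_*X'_t$ coincide on $\mathbb R^r\setminus\{0\}$ for all $t\in I$, a.s. on $\Omega_0$. In particular, $(G(v),G(v'))$ is matched for every locally bounded Borel function $G$ with $G(0)=0$.

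*Step 3: critical values.* Fix a smooth matched pair $(u,u')$, and put $q=\Gamma(u,u)$ and $q'=\Gamma'(u',u')$. Let $K\subset\mathbb R$ consist of $0$ and the critical values of $u$ and $u'$. The sets $\{|u|\ge\delta\}$ and $\{|u'|\ge\delta\}$ are compact for $\delta>0$, so $K$ is closed. By Sard's theorem it has Lebesgue measure zero. We claim that
$$q=0\quad\text{and}\quad Lu=0\qquad\text{almost everywhere on }\{u\in K\}, \tag{6.1}$$
and likewise for $u'$.

Indeed, $\{u\in K,\ du\ne0\}$ is null, since $u$ is a local coordinate near each of its points. In a chart, each set $\{\partial_ju=0,\ d(\partial_ju)\ne0\}$ is a hypersurface. Hence all first and second derivatives of $u$ vanish almost everywhere on $\{du=0\}$. This proves (6.1).

Choose $g_n\in C_c^\infty(\mathbb R\setminus K)$ with $0\le g_n\le1$ and $g_n\to\mathbf 1_{\mathbb R\setminus K}$ pointwise. Let $g$ be one of these functions, and put $\varphi=g(u)$ and $\varphi'=g(u')$. By ellipticity, $\varphi\in\mathcal D_u$ and $\varphi'\in\mathcal D_{u'}$.

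*Step 4: the pair $(q,q')$ is matched.* By Step 2, the modes $V^k(\varphi)$ of $X$ agree on $\Omega_0$ with the corresponding modes of $X'$. By (4.4), the smooth pair
$$(v,v'):=\bigl(g(u)^2/q,\ g(u')^2/q'\bigr)$$
is matched. Let $b$ be a common upper bound of $q$ and $q'$. Define $G(y,z)=\min\{g(y)^2/z,\,b\}$ for $z>0$, and $G(y,z)=0$ for $z\le0$. Then
$$G(u,v)=q\,\mathbf 1_{\{g(u)\ne0\}},\qquad G(u',v')=q'\,\mathbf 1_{\{g(u')\ne0\}},$$
and this pair is matched by Step 2. Take $g=g_n$ and let $n\to\infty$. By (6.1), $(q,q')$ is matched.

*Step 5: the pair $(Lu,L'u')$ is matched.* We have $\Gamma(u,\varphi)=\dot g(u)\,q$, where $\dot g$ is the derivative of $g$. Hence every test function in (4.2) is a function of $(u,q)$ vanishing at the origin, and it is the same function in both models. By Steps 2 and 4, the processes $R^k$ of the two models agree on $I$, a.s. on $\Omega_0$.

The stochastic integrals in (4.5) are limits in probability of left Riemann sums, so they agree on $\Omega_0$ too. By (4.5), the smooth pair
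$$\bigl(g(u)^2Lu/q,\ g(u')^2L'u'/q'\bigr)$$
is matched. Multiply it by $(q,q')$, using Step 1. Then take $g=g_n$ and let $n\to\infty$. By (6.1), $(Lu,L'u')$ is matched.

*Step 6: conclusion.* By Steps 1 and 5, every pair $(w_n,w'_n)$ is matched. Apply Step 2 to $(w_1,\dots,w_r)$ for all $r$. For each $j$, the restrictions of $\pi_*X_t$ and $\pi'_*X'_t$ to $\{z:z_j\ne0\}$ then agree on cylinder sets, and hence on all Borel sets. These sets cover $\mathbb R^{\mathbb N}\setminus\{0\}$. ∎

## 7 Proof of Theorem 4.3

The set $S:=\pi(E)\cup\pi'(E')$ is a compact metrizable space. Let
$$\mathcal B:=\{(G\circ\pi,\,G\circ\pi'):G\in C(S)\}\subset C(E)\times C(E').$$
The map $E\sqcup E'\to S$ given by $\pi$ and $\pi'$ is a continuous surjection between compact Hausdorff spaces. Therefore $\mathcal B$ consists exactly of the continuous functions on $E\sqcup E'$ which are constant on its fibres. In particular, $\mathcal B$ is closed.

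For all $n$ and $j$, the pair $(L^jw_n,(L')^jw'_n)$ is one of the pairs $(w_r,w_r')$, so it is constant on fibres. Apply Lemma B.1 to any two points of a fibre, each of which may lie in $E$ or in $E'$. We obtain $(P_tw_n,P'_tw'_n)\in\mathcal B$.

By the Stone–Weierstrass theorem, the pairs $(w_n,w_n')$ and $(1,1)$ span a dense subspace of $\mathcal B$. Hence $(P_t,P_t')$ maps $\mathcal B$ into itself. This defines operators $Q_t$ on $C(S)$ with
$$P_t(G\circ\pi)=(Q_tG)\circ\pi,\qquad P'_t(G\circ\pi')=(Q_tG)\circ\pi'. \tag{7.1}$$
Positivity, the semigroup property, strong continuity and $Q_t1=1$ are inherited from $(P_t)$ and $(P_t')$. Thus $(Q_t)$ is a conservative Feller semigroup. Denote its generator by $A$.

If $G$ is in the domain of $A$, then by (7.1) the function $G\circ\pi$ is in the domain of the generator of $(P_t)$, which maps it to $(AG)\circ\pi$. Consequently $\pi_*X$ solves the martingale problem (2.1)–(2.2) on $S$ with generator $A$. So does $\pi'_*X'$, with the same initial measure. The statement follows from well-posedness. ∎

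## 8 Proofs of Theorems 3.2, 3.3 and 3.4

**Proof of Theorem 3.2.** Every $f\in\mathcal C(O)$ vanishes outside $O$ together with all its derivatives, so $\pi=0$ there. Put
$$H_f(x,y):=\bigl(L^jf(x)-L^jf(y)\bigr)_{j=0}^{2d}\in\mathbb R^{2d+1}.$$
It suffices to find a dense $G_\delta$ set of functions $f$ such that $H_f(x,y)\ne0$ for all distinct $x,y\in O$.

For fixed distinct $x,y\in O$, the linear map $g\mapsto H_g(x,y)$ sends $C_c^\infty(O)$ onto $\mathbb R^{2d+1}$. To see this, choose $\rho,\chi\in C_c^\infty(O)$ vanishing near $y$, with $\rho(x)=0$, $d\rho(x)\ne0$ and $\chi(x)=1$. Then
$$L^j\rho^{2r}(x)=0\quad\text{for }j<r,\qquad L^r\rho^{2r}(x)=(2r)!\,\Gamma(\rho,\rho)(x)^r>0 .$$
The images of $\chi,\rho^2,\rho^4,\dots,\rho^{4d}$ thus form a triangular basis.

Let $\Lambda$ be a compact subset of $\{(x,y)\in O^2:x\ne y\}$. The set
$$U_\Lambda:=\{f\in\mathcal C(O):H_f\text{ has no zero on }\Lambda\}$$
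is open. By compactness there are $g_1,\dots,g_N\in C_c^\infty(O)$ such that the vectors $H_{g_r}(x,y)$ span $\mathbb R^{2d+1}$ at every point of an open neighbourhood $W$ of $\Lambda$. For any $f$, the set
$$\Bigl\{(c,x,y)\in\mathbb R^N\times W:\ H_f(x,y)+\sum_rc_rH_{g_r}(x,y)=0\Bigr\}$$
is then a smooth manifold of dimension $N+2d-(2d+1)=N-1$. Its projection to $\mathbb R^N$ has Lebesgue measure zero. Hence $f+\sum c_rg_r\in U_\Lambda$ for arbitrarily small $c$, and $U_\Lambda$ is dense. Countably many sets $\Lambda$ cover all pairs of distinct points, so Baire's theorem completes the proof. ∎

**Proof of Theorem 3.3.** Suppose first that $\pi(E)\cap\pi'(E')=\emptyset$, and that the restricted laws are not mutually singular. Take a maximal coupling of $Y$ and $Y'$, and extend it to $X$ and $X'$ by regular conditional distributions. Then $\mathbb P(Y=Y'\ne0)>0$. On this event $X_t(f_j)\ne0$ for some $t\in I$ and some $j$, so $\pi_*X_t$ charges $\mathbb R^{\mathbb N}\setminus\{0\}$. By Theorem 4.2, its restriction to this set is carried by both $\pi(E)$ and $\pi'(E')$. This contradiction proves the assertion in (a).

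Suppose now that $\pi(x)=\pi'(x')$ for some $x\in E$ and $x'\in E'$. By (7.1),
$$\pi_*P_t(x,\cdot)=\pi'_*P'_t(x',\cdot),\qquad t>0 .$$
The transition densities are positive, so the supports of these measures are $\pi(E)$ and $\pi'(E')$. Thus $\pi(E)=\pi'(E')$. By Theorem 4.3, the law of $Y$ under $X_0=\delta_x$ equals the law of $Y'$ under $X'_0=\delta_{x'}$. For $\kappa=0$, Theorem C.1 gives equivalence for arbitrary nonzero initial measures.

Finally, let both models be observable. By Theorem 3.1(iii), $\pi$ and $\pi'$ are injective. In case (b), $\iota:=(\pi')^{-1}\circ\pi$ is a homeomorphism with $f=f'\circ\iota$. By (7.1),
$$P_t(\varphi\circ\iota)=(P'_t\varphi)\circ\iota,\qquad\varphi\in C(E').$$
Composition with $\iota$ therefore intertwines the two generators and identifies the domains of all their powers. By elliptic regularity, the intersection of these domains is the space of smooth functions. Hence $\iota$ and $\iota^{-1}$ are smooth, and (3.1) holds. Conversely, (3.1) implies $\pi=\pi'\circ\iota$, and so (b) holds. ∎

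**Proof of Theorem 3.4.** We use the $h$-transform of Engländer and Pinsky [7]. Put $\widetilde X_t(\varphi):=X_t(\varphi/\gamma)$, and
$$\widetilde L\varphi:=L\varphi-2\gamma^{-1}\Gamma(\gamma,\varphi),\qquad\widetilde\beta:=\beta+\gamma L(1/\gamma).$$
Inserting $\varphi/\gamma$ into the martingale problem shows that $\widetilde X$ is an $(\widetilde L,\widetilde\beta,1)$-superdiffusion. Moreover $X_t(1)=\widetilde X_t(\gamma)$.

By Theorem C.2, the law of $\widetilde X$ on $[0,t_1]$ is equivalent to that of the process of the model $(E,\widetilde L,\gamma)$ with $\kappa=0$ and the same initial distribution. Measurability up to events of probability zero, equivalence and singularity are unaffected by passing to an equivalent law. So we may work with this model, which is analytic whenever $(E,L,\gamma)$ is.

We check that $\mathcal A(L,\gamma)$ and $\mathcal A(\widetilde L,\gamma)$ separate the same pairs of points. The operators $L$ and $\widetilde L$ have the same $\Gamma$. The set
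$$\mathcal R:=\{\gamma^{-n}v:\ n\ge0,\ v\in\mathcal A(\widetilde L,\gamma)\}$$
is an algebra containing $\gamma$ and $\gamma^{-1}$. It is closed under $\widetilde L$, since
$$\widetilde L(\gamma^{-n}v)=\gamma^{-n}\widetilde Lv-n\gamma^{-n-1}\bigl(2\Gamma(\gamma,v)+v\widetilde L\gamma\bigr)+n(n+1)\gamma^{-n-2}v\,\Gamma(\gamma,\gamma).$$
It is therefore closed under $\Gamma$, and under $L=\widetilde L+2\gamma^{-1}\Gamma(\gamma,\cdot)$. Thus $\mathcal A(L,\gamma)\subset\mathcal R$, so points separated by $\mathcal A(L,\gamma)$ are separated by $\mathcal A(\widetilde L,\gamma)$. Exchanging $L$ and $\widetilde L$ gives the converse.

Now (i) follows from Theorems 3.1(ii) and 3.2, because the positive functions form an open subset of $\mathcal C$. Part (ii) follows from Theorem 3.1(iii). A diffeomorphism carries $(L,\gamma)$ to $(L',\gamma')$ if and only if it carries $(\widetilde L,\gamma)$ to $(\widetilde L',\gamma')$, so (iii) follows from Theorem 3.3. ∎

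# Appendices

## A Estimates for the semigroup and for moments

We keep the notation of Section 4. The first lemma is a two-term expansion of the classical WKB type.

**A.1 Lemma.** *For each $\varphi\in\mathcal D_u$ there are $C,c>0$ such that, for all $s\ge0$ and $|k|\ge1$,*
$$\bigl\|P_s(\varphi e^{iku})-\varphi e^{iku}e^{-k^2sq}\bigr\|_\infty\le C\bigl(|k|^{-1}e^{-ck^2s}+k^{-2}\bigr), \tag{A.1}$$
$$\bigl\|P_s(\varphi e^{iku})\bigr\|_\infty\le C\bigl(e^{-ck^2s}+k^{-2}\bigr). \tag{A.2}$$

**Proof.** Write $D\psi:=i(\psi Lu+2\Gamma(u,\psi))$. For $\tau\ge0$ put
$$\alpha_0(\tau):=e^{-\tau q}\varphi,\qquad\alpha_1(\tau):=e^{-\tau q}\bigl(\tau D\varphi-i\tau^2\varphi\,\Gamma(u,q)\bigr).$$
Then
$$\partial_\tau\alpha_0=-q\alpha_0,\qquad \partial_\tau\alpha_1=-q\alpha_1+D\alpha_0,\qquad \alpha_1(0)=0.$$
Choose $c>0$ with $q\ge2c$ on the support of $\varphi$. The functions $\alpha_0$ and $\alpha_1$, and their spatial derivatives up to order two, are bounded by $Ce^{-c\tau}$.

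Let $W_s:=e^{iku}(\alpha_0+k^{-1}\alpha_1)(k^2s)$. By (4.1), the terms of order $k^2$ and $k$ in $(\partial_s-L)W_s$ cancel, and
$$(\partial_s-L)W_s=-e^{iku}\bigl(D\alpha_1+L\alpha_0+k^{-1}L\alpha_1\bigr)(k^2s).$$
The right-hand side is bounded by $Ce^{-ck^2s}$. Since $W_0=\varphi e^{iku}$ and $P_s$ is a contraction, Duhamel's formula gives
$$\|W_s-P_s(\varphi e^{iku})\|_\infty\le Ck^{-2}.$$
This implies (A.1), and (A.2) follows. ∎

**A.2 Lemma.** *Let $X_0=\mu$ be deterministic, $\varphi\in\mathcal D_u$ and $p\ge2$. There is a constant $C$ such that*
$$\bigl\|X_s\bigl(P_{t-s}(\varphi e^{iku})\bigr)\bigr\|_p\le\frac C{|k|},\qquad t\in I,\quad0\le s\le t,\quad|k|\ge1.$$
*In particular, $\|V_t^k(\varphi)\|_p\le C/(1+|k|)$ for all $t\in I$ and $k\in\mathbb Z$.*

**Proof.** As a function of $s$, the expression inside the norm is a continuous martingale. Since $t\ge t_0>0$, its initial value $\mu(P_t(\varphi e^{iku}))$ is $O(k^{-2})$ by (A.2). By (2.3) and (A.2), the quadratic variations of its real and imaginary parts are at most
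$$\sup_{r\le t_1}X_r(1)\int_0^{t_1}\|P_r(\varphi e^{iku})\|_\infty^2\,dr\le Ck^{-2}\sup_{r\le t_1}X_r(1).$$
The Burkholder–Davis–Gundy inequality gives the first bound. The second is the case $s=t$, together with $|V^0_t(\varphi)|\le\|\varphi\|_\infty X_t(1)$. ∎

## B A lemma on analytic diffusions

The Taylor series of $t\mapsto P_tv(x)$ at $t=0$ may diverge even for analytic $v$. We avoid it by the classical representation of heat flow through the wave equation.

**B.1 Lemma.** *Let $(E,L)$ and $(E',L')$ be real analytic and satisfy (E1). Let $v$ and $v'$ be real analytic functions on $E$ and $E'$. If $L^jv(x)=(L')^jv'(x')$ for all $j\ge0$, then $P_tv(x)=P'_tv'(x')$ for all $t\ge0$.*

**Proof.** Let $W(s)$, $s\in\mathbb R$, solve
$$\partial_s^2W=LW,\qquad W(0)=v,\qquad\partial_sW(0)=0 .$$
The operator $L$ is the sum of a Laplace–Beltrami operator and a smooth vector field. By the standard theory of linear wave equations [20], there is a unique smooth solution, and for each integer $r\ge1$,
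$$\|W(s)\|_{H^r}+\|\partial_sW(s)\|_{H^{r-1}}\le C_re^{C_r|s|}\|v\|_{H^r}. \tag{B.1}$$

Fix $r>d/2+1$. We claim that
$$\|L^jv\|_{H^r}\le C^{j+1}(2j)!,\qquad j\ge0. \tag{B.2}$$
Indeed, cover $E$ by finitely many compact pieces of analytic charts. For some $\delta>0$, the function $v$ and the coefficients of $L$ have bounded holomorphic extensions to the complex $2\delta$-neighbourhoods of these pieces. For $j\ge1$, shrink the neighbourhoods by $\delta/j$ at each of the $j$ applications of $L$. By Cauchy's estimates, each application costs a factor $Cj^2$, and $r$ further derivatives cost a constant. Since $j^{2j}\le e^{2j}(2j)!$, we obtain (B.2).

The function $\partial_s^{2j}W$ solves the same wave equation with initial data $(L^jv,0)$. By (B.1), (B.2) and the Sobolev embedding,
$$|\partial_s^nW(s,x)|\le e^{C|s|}C^{n+1}n!,\qquad n\ge0.$$
Thus $s\mapsto W(s,x)$ is real analytic on $\mathbb R$. Its derivative of order $2j$ at zero is $L^jv(x)$, and its odd derivatives at zero vanish. The same holds for the second model, so $W(s,x)=W'(s,x')$ for all $s$.

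Finally,
$$P_tv=\frac1{\sqrt{4\pi t}}\int_{\mathbb R}e^{-s^2/(4t)}\,W(s)\,ds,\qquad t>0.$$
Indeed, two integrations by parts, justified by (B.1), show that the right-hand side solves the heat equation for $L$, and it tends to $v$ as $t\to0$. The same formula holds for $P'_tv'$, which proves the lemma. ∎

## C Two absolute continuity theorems

We recall the two results used in Section 8. The first is a special case of Evans and Perkins [9, Theorem 1.1].

**C.1 Theorem.** *Let $\kappa=0$, and let $\mu,\nu$ be finite measures such that $\mu P_t$ and $\nu P_t$ are equivalent for every $t>0$. Then, for every $t_0>0$, the laws of $(X_t)_{t\ge t_0}$ under $X_0=\mu$ and under $X_0=\nu$ are equivalent.*

In our setting the hypothesis holds for all nonzero $\mu$ and $\nu$. The second result is a special case of Dawson's Girsanov theorem, see [17, Theorem IV.1.6].

**C.2 Theorem.** *Let $\beta$ be bounded and continuous. On every bounded time interval, the laws of the $(L,\beta,1)$- and $(L,0,1)$-superdiffusions with the same initial distribution are equivalent.*
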